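# The Lagrangian Densities Derived from the Conservation Laws of a Gravitational System with or without Torsion

Claude

*Autonomous unpublished manuscript*

**Abstract** An invariant Lagrangian density gives covariant field equations which obey the conservation identities. We determine, in four dimensions, exactly how far this derivation can be reversed. With torsion, all such equations of order at most two come from an invariant Lagrangian density. Without torsion the same holds up to order four, one order beyond the Anderson–Pohjanpelto theorem. An explicit example, of order three with torsion and five without, shows that both bounds are sharp. For equations of arbitrary order we give the general form on generic fields, and show that the linearized equations are Lagrangian on every background with a continuous space-time symmetry.

## 1. Introduction

In Ref. [1] Chen studied two classes of gravitational Lagrangian densities,

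$$\mathcal L_G=\mathcal L_G[h^i_\mu;\ h^i_{\mu,\lambda};\ h^i_{\mu,\lambda\sigma}], \tag{1}$$

$$\mathcal L_G=\mathcal L_G[h^i_\mu;\ h^i_{\mu,\lambda};\ \Gamma^{ij}_\mu;\ \Gamma^{ij}_{\mu,\lambda}], \tag{2}$$

where $h^i_\mu$ is the tetrad and $\Gamma^{ij}_\mu$ the frame connection. Eq.(1) describes gravitation without torsion and gives field equations of order at most four. Eq.(2) describes gravitation with torsion and gives equations of order at most two. From the invariance of the action he obtained the conservation laws and the equations of motion of a test particle. Such derivations have since been carried out for much more general Lagrangians [2].

These derivations all assume a Lagrangian. Whether the conservation laws force one to exist is Takens' problem [3], on which the following is known.

- For the metric alone the answer is affirmative at second order [3,4], and Anderson and Pohjanpelto [5] proved it at third order. Third-order tensors have recently been studied further in Refs. [6,7]. Deser and Pang [8] reached higher orders in two dimensions.
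- At high order the answer is negative. Ref. [9] gives a counterexample of order $4D+3$ in dimension $D$, that is, of order 19 in four dimensions. Ref. [10] uses six curvature contractions, selected non-constructively, to give one whose obstruction survives on Ricci-flat metrics.
- For Yang–Mills fields the answer is affirmative at second order and negative at third order [11].

To our knowledge, the two cases corresponding to Eqs.(1,2) have remained open. We settle both (Theorem 1) and show that they are the last affirmative ones (Theorem 2). We also describe the equations of higher order (Theorem 3).

The use of the Helmholtz operator follows Refs. [3,5,11]. It is a classical idea that conservation makes the equations polynomial in their highest derivatives [4,12]. Non-Lagrangian tensors built from scalar invariants already occur in Refs. [9,10], and no novelty is claimed for that mechanism.

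We work locally in four dimensions, with positively oriented tetrads and $g_{\mu\nu}=\eta_{ij}h^i_\mu h^j_\nu$, where $\eta=\mathrm{diag}(-1,1,1,1)$. The total derivative is $d_\mu$, and $D_\mu$ is the covariant derivative acting on frame indices. The torsion and curvature are

$$\Theta^i_{\mu\nu}=D_\mu h^i_\nu-D_\nu h^i_\mu,\qquad R^{ij}{}_{\mu\nu}=\Gamma^{ij}_{\nu,\mu}-\Gamma^{ij}_{\mu,\nu}+\Gamma^i{}_{k\mu}\Gamma^{kj}_\nu-\Gamma^i{}_{k\nu}\Gamma^{kj}_\mu .$$

## 2. Equations of fields and the Helmholtz operator

Let $u$ denote the gravitational variables and $\mathcal E[u]$ the gravitational side of the field equations.

- With torsion, $u=(h^i_\mu,\Gamma^{ij}_\mu)$ and $\mathcal E=(\mathcal E_i^\mu,\mathcal C_{ij}^\mu)$.
- Without torsion, $u=g_{\mu\nu}$ and $\mathcal E=\mathcal E^{\mu\nu}=\mathcal E^{\nu\mu}$.

We say that $\mathcal E$ has order at most $N$ if it is a smooth function of $u$ and its derivatives up to order $N$, defined for all values of the derivatives. No polynomial dependence is assumed.

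The infinitesimal symmetry transformations, with parameters $\lambda=(\xi^\mu,\varepsilon^{ij})$, are

$$\delta_\lambda h^i_\mu=\mathsf L_\xi h^i_\mu+\varepsilon^i{}_jh^j_\mu,\qquad \delta_\lambda\Gamma^{ij}_\mu=\mathsf L_\xi\Gamma^{ij}_\mu-D_\mu\varepsilon^{ij},\qquad \delta_\lambda g=\mathsf L_\xi g, \tag{3}$$

where $\mathsf L_\xi$ is the Lie derivative. We call $\mathcal E$ **admissible** if it has two properties.

(a) It transforms as a tensor density under orientation-preserving coordinate transformations and local $SO(1,3)$ transformations.

(b) $\int\mathcal E\cdot\delta_\lambda u\,d^4x=0$ for every $u$ and every $\lambda$ of compact support.

With torsion, (b) is equivalent to the conservation identities

$$h^i_\nu D_\mu\mathcal E_i^\mu=\mathcal E_i^\mu\Theta^i_{\nu\mu}+\mathcal C_{ij}^\mu R^{ij}{}_{\nu\mu},\qquad D_\mu\mathcal C_{ij}^\mu+\mathcal E_{[i}^\mu h_{j]\mu}=0. \tag{4}$$

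Without torsion it is equivalent to

$$d_\nu\mathcal E^{\mu\nu}+\{{}^{\mu}_{\nu\rho}\}\mathcal E^{\nu\rho}=0. \tag{5}$$

A theory of the tetrad alone, such as Eq.(1), belongs to the second case. Indeed (b) makes $\mathcal E_i^\mu h^{i\nu}$ symmetric, and (a) makes it depend on the tetrad only through the metric.

The Euler–Lagrange expression of an invariant Lagrangian density is admissible. For any admissible $\mathcal E$ one may write the field equations

$$\mathcal E_i^\mu+\sqrt{-g}\,T_{(M)i}^{\ \mu}=0,\qquad \mathcal C_{ij}^\mu+\sqrt{-g}\,S_{(M)ij}^{\ \mu}=0 .$$

These equations and their divergences are the conservation laws of Lorentz and Levi-Civita type in Ref. [1]. Inserted in Eq.(4), they give the balance laws of matter from which test-particle motion is derived.

Let $\mathcal E'_u$ be the linearization of $\mathcal E$ at $u$, and let $*$ denote the formal adjoint. The Helmholtz operator is $H_u=\mathcal E'_u-\mathcal E_u'^{\,*}$. For two commuting variations $\delta_1u=\chi_1$ and $\delta_2u=\chi_2$ of compact support,

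$$\int\chi_1\cdot H_u\chi_2=\delta_2\!\int\mathcal E\cdot\chi_1-\delta_1\!\int\mathcal E\cdot\chi_2 . \tag{6}$$

Hence $H=0$ if $\mathcal E$ comes from any Lagrangian, invariant or not.

The transformations (3) are affine in $u$:

$$\delta_\lambda(u+\chi)=\delta_\lambda u+\ell_\lambda\chi,\qquad \ell_\lambda\chi=\xi^\mu\chi_{,\mu}+M_\lambda\chi,$$

where $M_\lambda$ is a matrix. For $\lambda$ and $\chi$ of compact support, property (a) gives

$$\int(\chi\cdot\mathcal E'_u\delta_\lambda u+\mathcal E\cdot\ell_\lambda\chi)=0 .$$

Varying (b) in the direction $\chi$ gives

$$\int(\delta_\lambda u\cdot\mathcal E'_u\chi+\mathcal E\cdot\ell_\lambda\chi)=0 .$$

Their difference yields the known relation [5,8]

$$H_u(\delta_\lambda u)=0, \tag{7}$$

which holds for all $\lambda$ by locality.

For a covector $k$ and a constant field variation $a$, let $Z_r(k,a)$ be differentiation with respect to the $r$-th derivatives of $u$ in the direction $\delta u_{,\mu_1\dots\mu_r}=a\,k_{\mu_1}\cdots k_{\mu_r}$. These directions span all the $r$-th derivatives. The operators $Z_r$ commute with one another, and

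$$[Z_r(k,a),d_\mu]=k_\mu Z_{r-1}(k,a). \tag{8}$$

Write $H=\sum_mH^{\mu_1\dots\mu_m}\partial_{\mu_1}\cdots\partial_{\mu_m}$ and

$$\sigma_m(k)(a,b)=a\cdot H^{\mu_1\dots\mu_m}b\;k_{\mu_1}\cdots k_{\mu_m}.$$

If $\mathcal E$ has order at most $N$ and $N$ is even, then $\sigma_m=0$ for $m>N$, and

$$\sigma_N(k)(a,b)=a\cdot Z_N(k,b)\mathcal E-b\cdot Z_N(k,a)\mathcal E, \tag{9}$$

$$\sigma_{N-1}(k)(a,b)=a\cdot Z_{N-1}(k,b)\mathcal E+b\cdot Z_{N-1}(k,a)\mathcal E-d_\mu\frac{\partial}{\partial k_\mu}\big[b\cdot Z_N(k,a)\mathcal E\big]. \tag{10}$$

We call $\sigma_m$ *leading* if all higher $\sigma_j$ vanish identically. Since $H$ is covariant and skew-adjoint, a leading symbol is a tensor density and satisfies

$$\sigma_m(k)(a,b)=(-1)^{m+1}\sigma_m(k)(b,a). \tag{11}$$

## 3. The symmetry of the background

Throughout this section $\mathcal E$ is admissible and of arbitrary order.

**Lemma 1.** *If $\delta_\lambda u=0$ near a point at which $\xi\neq0$, then $H_u=0$ near that point.*

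*Proof.* We have $\delta_\lambda(u+t\chi)=t\,\ell_\lambda\chi$. Eq.(7) gives $H_{u+t\chi}(\ell_\lambda\chi)=0$ for small $t\ne0$, and hence also for $t=0$. The equation $\ell_\lambda\chi=\chi_0$ is a linear ordinary differential equation along $\xi$, so it is locally solvable for every $\chi_0$. Thus $H_u\chi_0=0$. ∎

**Corollary.** *If $u$ is independent of $n\geq 1$ of the coordinates, the terms of degree at most $n$ in the expansion of $\mathcal E[u+\chi]$ in $\chi$ come from a Lagrangian.*

*Proof.* Let $d<n$ and $\chi=\sum_{j=1}^dt_ja_je^{k_j\cdot x}$. Some nonzero vector in the span of the $n$ coordinate directions is annihilated by all the $k_j$. Lemma 1 then gives $H_{u+\chi}=0$ for small $t_j$. The finite Taylor expansions of exponentials span all finite Taylor expansions, so the term of degree $d$ in $H_{u+\chi}$ vanishes for every $\chi$.

This term is the Helmholtz operator of $\mathcal E_{d+1}$, the term of degree $d+1$ in $\mathcal E[u+\chi]$. Therefore, for $m\le n$, $\mathcal E_m$ is the Euler–Lagrange expression of $\chi\cdot\mathcal E_m/(m+1)$. ∎

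The flat case parallels the theorem of Ref. [13] on polynomial equations.

The next lemma carries information from symmetric fields to all fields. Put $s=1$ with torsion and $s=2$ without torsion. At the origin, let $U$ denote the field and its derivatives of order at most $s$, and let $W$ denote the higher derivatives. A derivative of order $r>s$ is given the *weight* $r-s$. A transformation is called *special* if it consists of a coordinate change $x\to x+O(|x|^2)$ and a Lorentz transformation $1+O(|x|^2)$.

**Lemma 2.** *Let $P(U,W)$ be a polynomial in $W$ of weight at most $w$ for all $U$. Suppose that $P$ is invariant under special transformations, and vanishes for every field satisfying $v^\mu u_{,\mu}=0$ with some constant $v\ne0$. Then $P$ has no monomial of weight $w$ and degree at most three. In particular, if $P$ has degree at most three in $W$, then $P=0$.*

*Proof.* Fix $U$ and $v\neq0$. We first find a special transformation taking $U$ to the data $U'$ of a field that is constant along $v$.

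With torsion, $u$ consists of ten one-forms $u_\mu$. Special transformations add arbitrary symmetric arrays to the $u_{\mu,\nu}$, so we can arrange $u_{\mu,\nu}v^\nu=0$.

Without torsion, take linear coordinates with $v=\partial_0$, where $v$ need not be timelike. With capital indices running over $1,2,3$, put

$$\begin{aligned}g'_{00}&=g_{00}(0)-R_{0A0B}x^Ax^B,\\ g'_{0A}&=g_{0A}(0)-\tfrac23R_{0BAC}x^Bx^C,\\ g'_{AB}&=g_{AB}(0)-\tfrac13R_{ACBD}x^Cx^D.\end{aligned}$$

This metric is independent of $x^0$ and has the same value and curvature at the origin as $g$. Passing through normal coordinates, the two metrics are related to second order by a special transformation.

In both cases the transformation changes each derivative in $W$ only by an affine function of derivatives of lower order. Hence the part $P_w$ of weight $w$ satisfies $P_w(U,W)=P_w(U',W)$.

Let $L_v$ be the linear space of those $W$ whose contraction with $v$ on any derivative index vanishes. By hypothesis $P(U',\cdot)=0$ on $L_v$. This space is preserved by scaling according to weight and according to degree. Therefore the part $P_{w,d}(U,\cdot)$ of weight $w$ and degree $d$ vanishes on $L_v$, for every $v$.

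Any three directions $a\,k\otimes\dots\otimes k$ lie in a common $L_v$, because three covectors in four dimensions annihilate some nonzero vector. For $d\le3$ the polarization of $P_{w,d}$ thus vanishes on a spanning set, and $P_{w,d}=0$. The last assertion follows by descending on $w$. ∎

By covariance and Lemma 1, **every leading symbol of $H$ satisfies the invariance and vanishing hypotheses of Lemma 2**.

## 4. Lagrangian densities derived from the conservation laws

**Theorem 1.** *Let $\mathcal E$ have order at most two in the case with torsion, or at most four in the case without torsion. Then $\mathcal E$ is admissible if and only if it is the Euler–Lagrange expression of an invariant Lagrangian density of finite order.*

The "if" part is Noether's second theorem. For the converse we prove $H=0$ in parts Ⅰ and Ⅱ, and construct the Lagrangian in part Ⅲ. Identities proved for covectors in general position extend to all covectors by continuity.

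### Ⅰ The system with torsion

Eq.(4) expresses the ten divergences $d_\mu\mathcal E^\mu$, where $\mathcal E^\mu=(\mathcal E^\mu_i,\mathcal C^\mu_{ij})$, through quantities of order at most two. Applying $Z_3(k,a)$ and using Eq.(8), we get

$$k_\mu Z_2(k,a)\mathcal E^\mu=0 .$$

The vector $Z_2(k_1,a_1)\cdots Z_2(k_4,a_4)\mathcal E^\mu$ is therefore annihilated by $k_1,\dots,k_4$, and so it vanishes. Thus $\mathcal E$ is a polynomial of degree at most three in the second derivatives.

By Eq.(9), $\sigma_2$ has degree at most two in $W$, so it vanishes by Lemma 2. Now $\sigma_1$ is leading. Since $d_\mu$ raises the degree in $W$ by at most one, Eq.(10) shows that $\sigma_1$ has degree at most three. It too vanishes.

Hence $H$ is a matrix. By Eq.(3), $\delta_\lambda u$ can take any value at a given point, so Eq.(7) gives $H=0$.

### Ⅱ The system without torsion

Put $X=Z_4$ and $Y=Z_3$. The notation $X^pY^q\mathcal E=0$ means that every product of $p$ operators $X$ and $q$ operators $Y$, with independent arguments, annihilates $\mathcal E$. For covectors we write $\alpha^2=\alpha\otimes\alpha$ and $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$.

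Applying $Z_5(k,a)$ to Eq.(5) gives

$$k_\nu X(k,a)\mathcal E^{\mu\nu}=0. \tag{12}$$

Applying $X(k,a)$ to Eq.(5), contracting with $k_\mu$ and using Eq.(12) gives

$$k_\mu k_\nu Y(k,a)\mathcal E^{\mu\nu}=-k_\mu\{{}^{\mu}_{\nu\rho}\}X(k,a)\mathcal E^{\nu\rho}. \tag{13}$$

The Christoffel symbols commute with $Z_r$ for $r\ge2$.

**Step 1. First bounds on the degree.** Regard $\tau=X^pY^q\mathcal E$ as a symmetric bilinear form on covectors. By Eq.(12), the covector of each $X$ lies in its kernel, so $\tau$ descends to a space of dimension $4-p$. If $X^{p+1}Y^{q-1}\mathcal E=0$, Eq.(13) also gives $\tau(l,l)=0$ for the covector $l$ of each $Y$.

A quadratic form is zero if it vanishes on one line in dimension one, or on three different lines in dimension two. We obtain successively

$$X^4\mathcal E=0,\qquad X^3Y\mathcal E=0,\qquad X^2Y^3\mathcal E=0. \tag{14}$$

**Step 2. For $q\ge3$, $X^2Y^{q-2}\mathcal E=0$ implies $XY^q\mathcal E=0$.** Take $q+1$ pairs $(k_j,a_j)$ with operators $X_j,Y_j$, and put $\tau_i=X_i\prod_{j\ne i}Y_j\,\mathcal E$. For $i\neq j$, apply $X_iX_j\prod_{m\ne i,j}Y_m$ to Eq.(5) and use Eq.(8). Every term in which both $X$'s survive vanishes by hypothesis. What remains is

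$$\tau_i(k_j,\cdot)+\tau_j(k_i,\cdot)=0 .$$

By Eq.(12) this also holds for $i=j$. The array $\tau_i(k_j,k_m)$ is thus antisymmetric in $i,j$ and symmetric in $j,m$, so it is zero. The $k_j$ span all covectors, and hence $\tau_i=0$.

In particular Eq.(14) gives $XY^5\mathcal E=0$.

**Step 3. The symbol $\sigma_4$ vanishes.** By Steps 1 and 2, $X\mathcal E$ is a polynomial in $W$. Its degrees in the fourth and third derivatives can only be

$$(2,0),\qquad(1,\le2),\qquad(0,\le4).$$

By Eq.(9), $\sigma_4$ has weight at most four. Lemma 2 removes its $(1,2)$ part, so $XY^2\sigma_4=0$. This means that

$$F=\gamma^2\cdot X(k_1,\alpha^2)X(k_2,\beta^2)Y(k_3,a_3)Y(k_4,a_4)\mathcal E$$

is unchanged when $\gamma$ is exchanged with $\alpha$ or with $\beta$.

By Step 1, $F=0$ when $\gamma$ lies in the span of $k_1,k_2,k_j$, for $j=3$ or $j=4$. By the exchange symmetry, the same holds for $\alpha$ and for $\beta$. Fix all the arguments except $k_1$ in general position. Then $F$ is a quartic form in $k_1$ which vanishes on the six different hyperplanes

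$$\mathrm{span}(k_2,k_j,\omega),\qquad j=3,4,\quad\omega=\alpha,\beta,\gamma .$$

Hence $F=0$, that is, $X^2Y^2\mathcal E=0$. Step 2 now gives $XY^4\mathcal E=0$. Together with Eq.(14), this yields

$$\deg_W(X\mathcal E)\le3,\qquad \deg_W(X^2\mathcal E)\le1. \tag{15}$$

A second application of Lemma 2 gives $\sigma_4=0$.

**Step 4. Two algebraic facts.** The highest derivatives of $\xi$ in Eq.(7) show that a leading symbol satisfies

$$\sigma_m(k)(a,k\beta)=0\quad\text{for every covector }\beta. \tag{16}$$

By Eq.(11) the same is true in the first argument. We also need the following.

(∗) *Let $p(k,\alpha)$ be a polynomial of degree at most $m$ in $k$, homogeneous of degree $d>m$ in $\alpha$. If $p$ is invariant under $\alpha\to\alpha+ck$, then $p=0$.*

Indeed $p(\alpha+t\beta,\alpha)=(-t)^d\,p(\alpha+t\beta,\beta)$. The left side has degree at most $m<d$ in $t$, so it vanishes.

**Step 5. The symbol $\sigma_3$ vanishes.** It depends on derivatives of order at most five. Take four operators $Z^{(j)}=Z_{r_j}(l_j,c_j)$ with $r_j\in\{3,4,5\}$, and put

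$$S=Z^{(1)}Z^{(2)}Z^{(3)}Z^{(4)}\sigma_3(k),\qquad f(\alpha,\beta)=S(\alpha^2,\beta^2).$$

We first show that

$$f(l_i,l_j)=0\qquad(i\ne j). \tag{17}$$

By Eqs.(12,13), $l_i^2\cdot Z^{(i)}\mathcal E$ is either zero or a linear combination of components of $X\mathcal E$, with coefficients of order at most one.

Put $a=l_i^2$ and $b=l_j^2$ in Eq.(10). In each of its first two terms, four further derivatives with respect to $W$ then act on $X\mathcal E$. Both terms vanish by Eq.(15).

For the last term let $B=l_j^2\cdot X(k,l_i^2)\mathcal E$, which is symmetric in $i,j$ because $\sigma_4=0$. By Eq.(8),

$$\prod_nZ^{(n)}\,d_\mu B=d_\mu\prod_nZ^{(n)}B+\sum_m l_{m\mu}\,Z_{r_m-1}(l_m,c_m)\prod_{n\ne m}Z^{(n)}B .$$

The first term on the right vanishes by Eq.(15). In the $m$-th summand at least one of $i,j$ differs from $m$, and by symmetry we may assume $j\neq m$. Then $Z^{(j)}B$ is a combination of components of $X^2\mathcal E$, and the two remaining factors of the product annihilate it by Eq.(15). All this holds identically in $k$, so it may be differentiated with respect to $k$. Eq.(17) follows.

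Next, $S$ is symmetric, is cubic in $k$, and obeys Eq.(16). By (∗), $S(\alpha^2,\alpha^2)=0$, and differentiation gives $S(\alpha^2,\alpha\beta)=0$. So $f(\alpha,\cdot)$ is a quadratic form on the two-dimensional quotient by $\mathrm{span}(k,\alpha)$.

By Eq.(17), $f(l_i,\cdot)$ vanishes on three different lines of this quotient and is therefore zero. By symmetry, $f(\alpha,\cdot)$ then vanishes on all the $l_i$, and so it too is zero. Thus $S=0$. This says that $\sigma_3$ has degree at most three in $W$, and Lemma 2 gives $\sigma_3=0$.

**Step 6. The remaining symbols vanish.** Now $\sigma_2$ is leading and antisymmetric. Eq.(16) and (∗) give $\sigma_2(k)(\alpha^2,\alpha\beta)=0$. Differentiating with respect to $\alpha$ in the direction $\beta$, we get

$$2\sigma_2(k)(\alpha\beta,\alpha\beta)+\sigma_2(k)(\alpha^2,\beta^2)=0 .$$

The first term vanishes by antisymmetry, so $\sigma_2=0$. For $m=1$, and then for $m=0$, (∗) applied to $\sigma_m(k)(a,\alpha^2)$ gives $\sigma_m=0$. Hence $H=0$.

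### Ⅲ The invariant Lagrangian density

We use a theorem of Anderson [14], restated for arbitrary signature in Sect. 2 of Ref. [5]:

*In dimensions not congruent to 3 modulo 4, an everywhere smooth covariant tensor density $\mathcal E^{\mu\nu}[g]$ of finite order with $H=0$ is the Euler–Lagrange expression of an invariant Lagrangian density.*

This completes the case without torsion.

With torsion, write $\Gamma=\mathring\Gamma(h)+K$, where $\mathring\Gamma$ is the torsion-free connection and $K$ is a tensor. Put $u_t=(h,\mathring\Gamma+tK)$. Let $\chi_t$ be the variation of $u_t$ caused by variations $\delta h,\delta K$ of compact support. Since $\mathcal E'$ is self-adjoint,

$$\frac d{dt}\int\mathcal E[u_t]\cdot\chi_t=\int\delta\big(K^{ij}_\mu\,\mathcal C_{ij}^\mu[u_t]\big).$$

After integration by parts, $\int\mathcal E[u_0]\cdot\chi_0$ defines an admissible expression without torsion. Its Helmholtz operator vanishes by Eq.(6), so it has an invariant Lagrangian density $\mathcal L_0[g]$. Integrating over $t$ shows that $\mathcal E$ is the Euler–Lagrange expression of

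$$\mathcal L_G=\mathcal L_0[g]+\int_0^1K^{ij}_\mu\,\mathcal C_{ij}^\mu[h,\mathring\Gamma+tK]\,dt . \tag{18}$$

This density is invariant, and Theorem 1 is proved. ∎

## 5. Possible forms of field equations without a Lagrangian

### Ⅰ Determinant expressions

Let $\phi_0,\dots,\phi_5$ be scalars built from $u$ and its derivatives, and let $\Phi$ be the column $(\phi_1,\dots,\phi_5)$. Define $\mathcal E$ by

$$\int\mathcal E\cdot\delta u\,d^4x=\int\phi_0\,\det[\delta\Phi,\Phi_{,0},\Phi_{,1},\Phi_{,2},\Phi_{,3}]\,d^4x . \tag{19}$$

This definition is covariant. For $\delta=\delta_\lambda$ the first column is $\xi^\mu\Phi_{,\mu}$, so the determinant vanishes. Hence $\mathcal E$ is admissible.

For a two-parameter family of fields, pull back $d(\phi_0\,d\phi_1\wedge\dots\wedge d\phi_5)=d\phi_0\wedge\dots\wedge d\phi_5$ to the space of the parameters and $x$. Integrating over $x$ and using Eq.(6), we get

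$$\int\chi_1\cdot H\chi_2=\int\det[\delta_2\phi,\delta_1\phi,\phi_{,0},\phi_{,1},\phi_{,2},\phi_{,3}]\,d^4x, \tag{20}$$

where $\phi$ is the column of all six scalars.

### Ⅱ An example of the lowest possible order

Let $\mathcal R$ be the $6\times6$ matrix of frame components $R^{ij}{}_{kl}$, with $i<j$ and $k<l$. With $\epsilon^{0123}=1$, choose

$$\phi_0=\epsilon^{ijkl}R^{mn}{}_{ij}R_{mnkl},\qquad\phi_m=\mathrm{tr}\,\mathcal R^m\quad(m=1,\dots,5). \tag{21}$$

**Theorem 2.** *Eqs.(19,21) define an admissible expression, of order three with torsion and of order five without torsion, which is not the Euler–Lagrange expression of any Lagrangian.*

*Proof.* The scalars have order $s$, so the coefficients of $\delta\Phi$ in Eq.(19) have order $s+1$. At most $s$ integrations by parts are needed. Hence $\mathcal E$ has order at most $2s+1$.

First take the case without torsion. In coordinates $(t,x,y,z)$, consider the metric whose nonzero components are

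$$g_{00}=-1,\qquad g_{11}=1+t^2-5z^2-\tfrac13z^3,\qquad g_{22}=1+2t^2-3x^2-\tfrac13x^3,$$

$$g_{33}=1-4y^2-\tfrac13y^3,\qquad g_{13}=g_{31}=t^2y .$$

Up to terms quadratic in the coordinates,

$$R_{\mu\nu\rho\sigma}=\tfrac12(g_{\mu\sigma,\nu\rho}+g_{\nu\rho,\mu\sigma}-g_{\mu\rho,\nu\sigma}-g_{\nu\sigma,\mu\rho}).$$

To this accuracy the diagonal entries $\kappa_{ij}$ of $\mathcal R$ are

$$\kappa_{01}=1,\quad \kappa_{02}=2,\quad \kappa_{03}=0,\quad \kappa_{12}=3+x,\quad \kappa_{23}=4+y,\quad \kappa_{13}=5+z .$$

The off-diagonal entries vanish at the origin, and $R_{0123}=-t$, $R_{0312}=t$, $R_{0231}=0$. Therefore, to first order,

$$\phi_0=16\big[(\kappa_{01}+\kappa_{23})R_{0123}+(\kappa_{03}+\kappa_{12})R_{0312}\big]=-32t,$$

$$\phi_m=1+2^m+(3+x)^m+(4+y)^m+(5+z)^m .$$

Take $k=dt$, $a=dx\otimes dx$ and $b=dy\otimes dy$. At the origin, $Z_2(k,a)$ changes only $\kappa_{01}$ and $Z_2(k,b)$ changes only $\kappa_{02}$, each at the rate $\frac12$. Neither changes $\phi_0$. By Eq.(20),

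$$\sigma_4(k)(a,b)=\det[Z_2(k,b)\phi,\,Z_2(k,a)\phi,\,\phi_{,0},\dots,\phi_{,3}] .$$

The row of $\phi_0$ has the single nonzero entry $-32$. Expanding along it leaves a multiple of a Vandermonde determinant:

$$|\sigma_4(k)(a,b)|=32\cdot\tfrac14\cdot5!\prod_{1\le i<j\le5}(j-i)\neq0 .$$

Thus $H\ne0$, and no Lagrangian exists.

With torsion, evaluate Eq.(20) on fields and variations satisfying $\Gamma=\mathring\Gamma(h)$. It reduces to the expression just considered, so again $H\neq0$. By Theorem 1 the orders cannot be smaller than three and five. ∎

Both $\phi_0$ and the determinant in Eq.(19) change sign with the orientation, so the example is also covariant under reflections.

### Ⅲ The general form

Let $y^0,\dots,y^3$ be scalars built from $u$ and its derivatives, and put $\Delta=\det(y^a_{,\mu})$. By the computation above, some four of the scalars (21) have $\Delta\not\equiv0$. For that choice $\Delta$ is analytic, so it is nonzero on an open dense set of values of the field and its derivatives.

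**Theorem 3.** *Where $\Delta\ne0$, every admissible expression, of any order, is a sum of expressions (19). Ten terms suffice without torsion, and thirty-four with torsion.*

*Proof.* With torsion, take $h$ and $\Theta^{\mu\nu\rho}$ as the independent variables. After integration by parts, property (b) for Lorentz transformations removes the antisymmetric part of $\delta h$. Thus

$$\int\mathcal E\cdot\delta u=\int(A_{\mu\nu}\,\delta g^{\mu\nu}+B_{\mu\nu\rho}\,\delta\Theta^{\mu\nu\rho})$$

with covariant densities $A$ and $B$. Without torsion the second term is absent.

Let $\psi_I$ denote the ten scalars $g^{\mu\nu}y^a_{,\mu}y^b_{,\nu}$ and, with torsion, also the twenty-four scalars $\Theta^{\mu\nu\rho}y^a_{,\mu}y^b_{,\nu}y^c_{,\rho}$.

Given $\delta u$, define $\xi$ by $\xi^\mu y^a_{,\mu}=\delta y^a$, and put $\hat\delta u=\delta u-\mathsf L_\xi u$. Then $\hat\delta y^a=0$. Hence the $\hat\delta\psi_I$ are the components of $\hat\delta g^{\mu\nu}$ and $\hat\delta\Theta^{\mu\nu\rho}$ in the coordinates $y$. By property (b),

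$$\int\mathcal E\cdot\delta u=\int\mathcal E\cdot\hat\delta u=\sum_I\int e^I\,\hat\delta\psi_I ,$$

where the $e^I$ are scalar densities. For $\Phi_I=(\psi_I,y^0,\dots,y^3)$ a column operation gives

$$\det[\delta\Phi_I,\Phi_{I,0},\dots,\Phi_{I,3}]=\Delta\,\hat\delta\psi_I .$$

Each term is therefore of the form (19), with $\phi_0=e^I/\Delta$. ∎

## 6. Conclusions

(1) At the orders of the field equations of Ref. [1], two with torsion and four without, the Lagrangian need not be postulated. Its existence is equivalent to covariance together with the conservation identities.

(2) These orders are the highest possible. Non-Lagrangian equations obeying the same identities first occur at order three with torsion and at order five without torsion.

(3) On generic fields, the sums of determinant expressions (19) exhaust the admissible equations of every order.

(4) Every admissible expression agrees with a Lagrangian one through fourth order in perturbations of Minkowski space-time. The same holds through third order about a spatially flat Friedmann space-time, and through second order about the Kerr space-time.

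(5) These statements concern four dimensions and the expressions $\mathcal E$ themselves. We have not shown that the Lagrangian of Theorem 1 can always be reduced to the form (1) or (2). Nor have we excluded that the equations of Theorem 2 become Lagrangian after multipliers or auxiliary fields are introduced.
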